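\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\R}{{\bf R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Intrinsic Volume Sequences up to a Universal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a universal constant factor, which sequences occur as the ratios $m_k=(k+1)V_{k+1}/V_k$ of intrinsic volumes of a convex body of finite or infinite dimension: they are the non-increasing sequences whose squares are convex. The main step is a new dimension-free inequality that does not follow from the Alexandrov--Fenchel inequalities. One consequence is a disproof of the conjecture that ultra-log-concavity characterizes intrinsic volume sequences in Hilbert space.
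\end{abstract}

\section{Introduction}
The intrinsic volumes $V_0=1,V_1,V_2,\dots$ do not depend on the dimension of the ambient space \cite{sch}. One can therefore define $V_k(K)$ for a compact convex set $K$ in Hilbert space by exhausting $K$ with finite-dimensional convex subsets, and these numbers carry much information about the Gaussian process indexed by $K$ (\cite{che}, \cite{sud}, \cite{tsi}, \cite{vit}; for recent work see \cite{dgz2}, \cite{mou}). In this paper a {\it convex body} is a non-empty compact convex set, of any finite or infinite dimension, with $V_1<\infty$. Its intrinsic volumes are encoded by the ratios
$$m_k=m_k(K)=(k+1)\frac{V_{k+1}(K)}{V_k(K)},\qquad k=0,1,2,\dots,$$
where $m_k=0$ for $k\geq\dim K$. By the Alexandrov--Fenchel inequalities, $m_k$ is non-increasing (\cite{che}, \cite{mcm}); in other words, $(V_k)$ is {\it ultra-log-concave}. The limit of $m_k$ is zero exactly when the Gaussian process has continuous paths \cite{vit}.

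How can $m_k$ decay? Gao and Vitale \cite{gv} found that it has order $k^{-1/2}$ for the Brownian motion body and conjectured that it never tends to zero more slowly. Dospolova, Germanskov and Zaporozhets \cite{dgz} refuted this with infinite boxes. They conjectured in turn that there is no restriction beyond monotonicity, so that every positive ultra-log-concave sequence starting at $1$ is the intrinsic volume sequence of some body. The corresponding question in $\R^n$ is Blaschke's problem \cite{bla} of describing the range of $(V_1,\dots,V_n)$, which is open for every $n\geq3$.

We answer these questions, in all dimensions at once, up to a universal factor in each ratio. Call a non-negative, non-increasing sequence $(b_k)_{k\geq0}$ {\it admissible} if its square is convex, that is, $2b_k^2\leq b_{k-1}^2+b_{k+1}^2$ for $k\geq1$.

\begin{theorem}\label{main}
{\rm (i)} For every convex body $K$ there is an admissible sequence $(b_k)$ such that
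$$b_k\leq m_k(K)\leq 76\,b_k,\qquad k=0,1,2,\dots$$
{\rm (ii)} For every admissible sequence $(b_k)$ there is a convex body $K$ such that
$$b_k/4\leq m_k(K)\leq 4\,b_k,\qquad k=0,1,2,\dots$$
If the $b_k$ are positive and $b_{k+1}/b_k\to1$, this body also satisfies $m_k(K)/b_k\to1$.
\end{theorem}

\noindent{\bf Remark} Bodies in $\R^n$ correspond to sequences with $b_n=0$. In infinite dimensions, (ii) realizes with asymptotic equality such rates as $k^{-\alpha}$ for any $\alpha>0$, $1/\log k$ and $e^{-\sqrt k}$. Some constant is needed in (i), since $(m_k)$ itself is not always admissible (Remark \ref{notconvex}). We have not tried to optimize the constants.

\medskip
Part (ii) is an explicit construction. Part (i) rests on the following inequality, which limits how abruptly the ratios can fall.

\begin{theorem}\label{ineq}
For every convex body and all integers $0\leq i\leq j<k$,
$$m_j-m_k\leq 75\,\sqrt{\frac{k-j}{k-i}}\;m_i .$$
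\end{theorem}

To place this inequality, let $B^n$ be the unit ball of $\R^n$. Then $m_k(B^n)=\sqrt{2\pi}\,\E\chi_{n-k}$, where $\chi_l$ is the length of a standard Gaussian vector in $\R^l$. For $K\subset\R^n$, the Alexandrov--Fenchel inequalities between intrinsic volumes say that $m_k(K)/m_k(B^n)$ is non-increasing for $k<n$. Since $\E\chi_l/\sqrt l$ increases with $l$, they give
\begin{equation}\label{af}
m_j\leq\sqrt{\frac{n-j}{n-i}}\;m_i,\qquad i\leq j<n .
\end{equation}
Theorem \ref{ineq} says that any index $k$ can play the role of the dimension in (\ref{af}), at the cost of a constant and an error term $m_k$. The ball $B^k$ shows that the exponent $1/2$ is best possible.

The theorem is not a consequence of the Alexandrov--Fenchel inequalities. The sequence that equals $m_k(B^n)$ for $k<n/2$ and $m_k(B^n)/2$ afterwards satisfies them, but violates Theorem \ref{ineq} when $n$ is large. By contrast, every positive log-concave finite sequence is the sequence of mixed volumes of some pair of convex bodies \cite{she}, so the Euclidean structure must enter the proof. The closest earlier results known to us are the inequalities of Groemer \cite{gro} and Sangwine-Yager \cite{sang} in $\R^3$, which bound the volume from below when the surface area exceeds that of a disc of the same mean width. An analogous convexity property of ratios of elementary symmetric polynomials was conjectured in \cite{dkm}.

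Together, the two theorems show that the conjecture of \cite{dgz} is true up to a factor $C^k$, but false even up to a factor $e^{o(k)}$.

\begin{corollary}\label{cor}
For every positive ultra-log-concave sequence $(a_k)$ with $a_0=1$ there is a convex body $K$ with $7^{-k}a_k\leq V_k(K)\leq4^ka_k$ for all $k$. There is such a sequence for which no convex body satisfies $(V_k(K)/a_k)^{1/k}\to1$.
\end{corollary}

Section 2 collects the tools and constructs the bodies for Theorem \ref{main}(ii). In Section 3 we prove Theorem \ref{ineq}. Theorem \ref{main} and the corollary are deduced in Section 4, which ends with a conjecture on the sharp form of Theorem \ref{ineq}.

\section{Preliminary Facts and a Direct Construction}
Let $K\subset\R^n$ be a convex body with support function $h_K$, and write $v_k=(2\pi)^{-k/2}V_k(K)$. Let $p(x)$ be the point of $K$ nearest to $x$, and put
$$g(x)=g_K(x)=x-p(x),\qquad \Phi(x)=|g(x)|^2/2 .$$
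The maps $p$ and $g$ are Lipschitz, $\Phi$ is convex, and $\nabla\Phi=g$. Let $X$ be a random vector with density proportional to $e^{-\Phi}$, and let $N$ be a random integer with $\PP(N=k)$ proportional to $v_k$. The link between them goes back to Hadwiger \cite{had} and is the basis of \cite{lot}. Functions on $\R^n$ that appear under $\E$ without an argument are evaluated at $X$. Integration by parts gives, for every Lipschitz vector field $\xi$,
\begin{equation}\label{ibp}
\E[g\cdot\xi]=\E\dv\xi .
\end{equation}

The local Steiner formula \cite[Section 4.2]{sch} states that, for a Borel subset $\omega$ of the unit sphere, the set $\{x:0<|g(x)|\leq\rho,\ g(x)/|g(x)|\in\omega\}$ has volume $\frac1n\sum_{k<n}\binom nk\rho^{n-k}S_k(K,\omega)$. Here the area measure $S_k$ is homogeneous of degree $k$ in $K$. Hence there are measures $\mu_k(K,\cdot)$ on $\R^n$, of total mass $v_k$, such that
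\begin{equation}\label{mu}
(2\pi)^{-n/2}\int_{\{g_{\lambda K}\in A\}}e^{-|g_{\lambda K}(x)|^2/2}\,dx=\sum_{k=0}^n\lambda^k\mu_k(K,A)
\end{equation}
for all $\lambda>0$ and all Borel sets $A$. They have the following properties.
\begin{itemize}
\item[(A)] For $k<n$, the measure $\mu_k$ is, in polar coordinates, a constant multiple of $\rho^{n-k-1}e^{-\rho^2/2}\,d\rho\,S_k(K,du)$. The measure $\mu_n$ is carried by the origin, and we set $\mu_k=0$ for $k>n$.
\item[(B)] If $K\subset\R^d\subset\R^n$, then $\mu_k$ is the product of the corresponding measure on $\R^d$ and the standard Gaussian measure on $\R^{n-d}$. This follows from (\ref{mu}) and Fubini's theorem.
\item[(C)] If $h_K=h_L$ on an open set, then $\mu_k(K,\cdot)=\mu_k(L,\cdot)$ on that set. Indeed, $g_{\lambda K}(x)=y$ if and only if $x\in y+\lambda\,\partial h_K(y)$, and the subdifferential is determined locally.
\end{itemize}
By (A), $\E|g|^2=n-\E N$. Since $h_K(g)=p\cdot g=x\cdot g-|g|^2$, (\ref{ibp}) with $\xi(x)=x$ gives
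\begin{equation}\label{hg}
\E\,h_K(g)=\E N .
\end{equation}
Applying this to $\lambda K$ and comparing powers of $\lambda$, we get $\int h_K\,d\mu_k=(k+1)v_{k+1}$. Thus, if $v_k>0$ and $\Gamma_k$ is a random vector with law $\mu_k/v_k$,
\begin{equation}\label{ratio}
m_k(K)=\sqrt{2\pi}\;\E\,h_K(\Gamma_k).
\end{equation}

When $K$ is a polytope, all of this is explicit. Up to null sets, $\R^n$ is the disjoint union of the cells $F+C_F$, where $F$ runs over the non-empty faces (including $K$) and $C_F$ is the normal cone at $F$. On such a cell the Jacobian matrix $P=\nabla p$ is the orthogonal projection onto the linear subspace parallel to $F$, and $Q=\nabla g=I-P$ is the projection onto its orthogonal complement $F^\perp$. In particular, $Pg=0$. The measure $\mu_k$ is the sum over the $k$-faces of $(2\pi)^{-k/2}\vol_k(F)$ times the standard Gaussian measure of $F^\perp$ restricted to $C_F$. So for polytopes we may and do take
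$$N=\tr P(X).$$

Below, $\R^1\subset\R^2\subset\cdots$ are the coordinate subspaces of $\ell_2$, and $\Pi_d$ is the orthogonal projection onto $\R^d$.

\begin{proposition}\label{ball}
If a convex body $K\subset\R^n$ contains $rB^d$, where $r>0$ and $d>k$, then
$$m_k(K)^2\geq2\pi r^2\max\{d-k-1,\ 4/27\}.$$
\end{proposition}

\noindent{\bf Proof.} Approximating from outside, we may assume that $K$ is a polytope. Put $R=|\Pi_d\Gamma_k|$ and $M=\E R$. By (\ref{ratio}), $m_k\geq\sqrt{2\pi}\,rM$.

For $a>0$ let $w(y)=(a^2+|\Pi_dy|^2)^{1/2}$. Its Hessian is positive semidefinite, and on $\R^d$ it has the eigenvalue $1/w$ with multiplicity $d-1$ and one further eigenvalue $a^2/w^3\leq 1/w$. For a $k$-face $F$ we have $\dim(F^\perp\cap\R^d)\geq d-k$, so on its cell
$$\tr(Q\,\nabla^2w)\geq\frac{d-k-1}{w}+\frac{a^2}{w^3}.$$
Apply (\ref{ibp}) to $\lambda K$ with $\xi=\nabla w(g)$, for which $\dv\xi=\tr(Q\,\nabla^2w(g))$. On each cell both integrands depend only on $g$. Hence, after the normalizing constant is cleared, both sides are polynomials in $\lambda$ in which the $k$-faces supply the coefficient of $\lambda^k$. Compare these coefficients, and use $y\cdot\nabla w(y)\leq|\Pi_dy|$, $w(y)\leq a+|\Pi_dy|$ and Jensen's inequality. The result is
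$$M\geq\E\left[\frac{d-k-1}{a+R}+\frac{a^2}{(a+R)^3}\right]\geq\frac{d-k-1}{a+M}+\frac{a^2}{(a+M)^3}.$$
In particular $M>0$. Letting $a\to0$ gives $M^2\geq d-k-1$, and taking $a=2M$ gives $M^2\geq4/27$. \hfill$\Box$

\bigskip
We turn to the construction, which is a convex hull of concentric balls of increasing dimension. Let $(b_k)$ be admissible, put $c_k=b_k^2$, and define
$$r_d=\min_{0\leq i<d}\sqrt{\frac{c_i}{d-i}},\qquad K_n=\conv\bigcup_{d=1}^nr_dB^d,\qquad K=\overline{\bigcup_{n\geq1}K_n}\subset\ell_2 .$$
The radii are non-increasing and tend to zero. Every point of $K$ is within $r_{n+1}$ of $K_n$, so $K$ is compact; also $\Pi_nK=K_n$. If $L\subset K$ is a finite-dimensional convex body, then $V_k(L)=\lim_nV_k(\Pi_nL)$. It follows that $V_k(K)=\lim_nV_k(K_n)$.

\begin{proposition}\label{constr}
The set $K/\sqrt{2\pi}$ is a convex body with the properties stated in Theorem \ref{main}{\rm (ii)}.
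\end{proposition}

If $c_k=0$, then $r_d=0$ for $d>k$, so $m_k(K)=0$ as required. Fix $k$ with $c_k>0$. Then $r_{k+1}>0$, and it suffices to estimate $m_k(K_n)$ for those $n>k$ with $r_n>0$ and to pass to the limit.

\bigskip
\noindent{\bf Lower bound}
\bigskip

Let $s=c_k-c_{k+1}$, and suppose first that $s>0$. Put $l=\lfloor c_k/s\rfloor\geq1$ and $d=k+l$. By convexity,
$$c_i\geq c_k-s(i-k)\geq s(d-i)\quad\mbox{for all } i,$$
so $r_d^2\geq s$. Proposition \ref{ball} and the inequality $c_k<s(l+1)$ give
\begin{equation}\label{lower}
\frac{m_k(K)^2}{2\pi}\geq s\max\{l-1,\ 4/27\}\geq\max\{c_k/16,\ 2c_{k+1}-c_k\}.
\end{equation}
If $s=0$, then $c_i\geq c_k$ for all $i$, so $r_d^2\geq c_k/d$. Letting $d\to\infty$ in Proposition \ref{ball} gives $m_k(K)^2/2\pi\geq c_k$. Thus the outer inequality in (\ref{lower}) always holds. It contains both lower bounds asserted in Theorem \ref{main}(ii).

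\bigskip
\noindent{\bf Upper bound}
\bigskip

We work in $\R^n$. The support function of $K_n$ is $h(y)=\max_{d\leq n}r_d|\Pi_dy|$, and by (\ref{ratio}) we need a tail estimate for $h(\Gamma_k)$, where $\Gamma_k$ belongs to $K_n$.

Fix $0<\alpha<1$. Let $A_d$ be the set of $y\neq0$ for which $d$ is the largest index in $\{1,\dots,n\}$ with $r_d|\Pi_dy|\geq\alpha h(y)$. These sets partition $\R^n\setminus\{0\}$. Let
$$\Omega_d=\{y:\ h_{K_d}(y)>r_i|\Pi_iy|\ \mbox{ for all }d<i\leq n\}.$$
This is an open set that contains $A_d$ and on which $h=h_{K_d}$. By (C), $\mu_k(K_n,\cdot)=\mu_k(K_d,\cdot)$ on $\Omega_d$. If $d\leq k$, then $\Pi_dy\neq0$ on $\Omega_d$, so $\Omega_d$ has measure zero by (A) and (B).

Now let $d>k$, and let $\Theta$ be the linear map that multiplies the first $d$ coordinates by $\alpha$. For $y\in A_d$ and $d<i\leq n$,
$$h_{K_d}(\Theta y)=\alpha h(y)>r_i|\Pi_iy|\geq r_i|\Pi_i\Theta y| .$$
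Hence $\Theta A_d\subset\Omega_d$. By (A), (B) and a change of the radial variable in $\R^d$,
$$\int_{A_d}\alpha^{d-k}e^{(1-\alpha^2)|\Pi_dy|^2/2}\,\mu_k(K_d,dy)=\mu_k(K_d,\Theta A_d).$$
On both sides $K_d$ may be replaced by $K_n$, and so the right side is at most $v_k(K_n)$. Put $L_d=c_k/r_d^2$, so that $L_d\geq d-k$. If $y\in A_d$ and $h(y)^2>\tau c_k$, then $|\Pi_dy|^2\geq\alpha^2\tau L_d$. Summing over $d$, we obtain for $\tau>0$
\begin{equation}\label{tail}
\PP\big(h(\Gamma_k)^2>\tau c_k\big)\leq\sum_{d=k+1}^ne^{-\beta L_d},\qquad \beta=\tfrac12\alpha^2(1-\alpha^2)\tau+\log\alpha .
\end{equation}
When $\beta>0$ the sum is at most $1/(e^\beta-1)$. Take $\alpha^2=1/2$, so that $\beta=\tau/8-\frac12\log2$, and integrate in $\tau$:
$$\frac{m_k(K_n)^2}{2\pi c_k}\leq\frac{\E\,h(\Gamma_k)^2}{c_k}\leq12\log2+8\int_{\log2}^\infty\frac{d\beta}{e^\beta-1}=20\log2<16 .$$
This is the required uniform bound. The case $k=0$ shows that $V_1(K)<\infty$.

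Finally, suppose that all $c_k$ are positive and $c_{k+1}/c_k\to1$. Put $\Lambda_k=c_k/r_{k+1}^2$. For each fixed $q\leq k$ we have $\Lambda_k\geq(q+1)c_k/c_{k-q}$, so $\Lambda_k\to\infty$. Given $\tau>1$, choose $\alpha$ so close to $1$ that $\beta>0$. Since $L_d\geq\max\{\Lambda_k,d-k\}$, the sum in (\ref{tail}) is at most $e^{-\beta\Lambda_k/2}/(e^{\beta/2}-1)$, which tends to zero as $k\to\infty$, uniformly in $n$. The bound obtained with $\alpha^2=1/2$ justifies dominated convergence in $\tau$. Thus $\limsup_k m_k(K)^2/(2\pi c_k)\leq1$, and Proposition \ref{constr} is proved.

\section{General Convex Bodies}
We now prove Theorem \ref{ineq}. Every convex body contains an increasing sequence of polytopes whose intrinsic volumes converge to its own, and then all the ratios $m_k$ converge too. So we assume throughout the proof that $K$ is a polytope in $\R^n$.

An abrupt fall in the ratios would mean that, for a suitable dilate of $K$, the variable $N$ has small variance. Upper bounds for $\Var N$ are known (\cite{lot}, \cite{lt}). What we need is a lower bound.

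\begin{proposition}\label{var}
For every $T>1$,
$$\log\E\,T^{(\E N-N)/2}\leq(T-1)\Var N .$$
\end{proposition}

Write $\sigma^2=\Var N$ and $\nu=n-\E N$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Then
$$\nu=\E|g|^2=\E\tr Q=\E\|Q\|^2 .$$
The proof has three steps. We first show that the matrix $P$ is controlled, in a weak sense, by its trace $N$. We use this to bound the Fisher information of $X$ after Gaussian noise is added. The Pr\'ekopa--Leindler inequality then converts that bound into a statement about intrinsic volumes.

\bigskip
\noindent{\bf Step 1. The projection and its trace}
\bigskip

We claim that every Lipschitz vector field $\xi$ satisfies
\begin{equation}\label{key}
\big|\E\tr(P\nabla\xi)\big|\leq\sigma\,\big(\E|\xi|^2+\E\|\nabla\xi\|^2\big)^{1/2}.
\end{equation}
By truncation, mollification and dominated convergence, it is enough to treat smooth $\xi$ with compact support. Put $\delta\xi=g\cdot\xi-\dv\xi$. This is a Lipschitz function with mean zero, and $e^{-\Phi}\delta\xi=-\dv(e^{-\Phi}\xi)$. The usual Bochner computation gives
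\begin{align*}
\E(\delta\xi)^2=\E[\xi\cdot\nabla\delta\xi]
&=\E\Big[\xi\cdot Q\xi+\sum_{i,j}\xi_j\,(g_i\,\partial_j\xi_i-\partial_i\partial_j\xi_i)\Big]\\
&=\E\Big[\xi\cdot Q\xi+\sum_{i,j}\partial_i\xi_j\,\partial_j\xi_i\Big]\ \leq\ \E|\xi|^2+\E\|\nabla\xi\|^2,
\end{align*}
where the last equality is (\ref{ibp}) for the field with components $\sum_j\xi_j\partial_j\xi_i$.

Next, every $C^1$ field $\eta$ with compact support satisfies
$$\int\dv p\,\dv\eta\,dx=\int\sum_{i,j}\partial_ip_j\,\partial_j\eta_i\,dx .$$
To see this, mollify $p$ and integrate by parts twice. Take $\eta=e^{-\Phi}\xi$. Then $\partial_j\eta_i=e^{-\Phi}(\partial_j\xi_i-g_j\xi_i)$, and the second term contributes nothing because $Pg=0$. Since $\dv p=\tr P$, we obtain
$$\E\tr(P\nabla\xi)=-\E[N\,\delta\xi]=-\E[(N-\E N)\,\delta\xi].$$
Now (\ref{key}) follows from the Cauchy--Schwarz inequality.

\bigskip
\noindent{\bf Step 2. Fisher information}
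\bigskip

Let $t>0$ and $T=1+t$. Put $Y=X+\sqrt t\,Z$, where $Z$ is a standard Gaussian vector independent of $X$. The density of $Y$ is smooth and positive; write it as $e^{-U}$. Let $\phi=\nabla U$, and let $J(t)=\E|\phi(Y)|^2$ be the Fisher information. We claim that
\begin{equation}\label{fisher}
(1+t)J(t)\leq\nu+t\sigma^2 .
\end{equation}

Differentiating either factor of the convolution gives
\begin{equation}\label{score}
\phi(Y)=\E[g(X)\mid Y]=t^{-1}\,\E[Y-X\mid Y].
\end{equation}
Consequently $y-T\phi(y)=\E[p(X)\mid Y=y]$ is bounded. Define
$$\bar\phi(x)=\E\,\phi(x+\sqrt t\,Z),\qquad \xi=T\bar\phi-g .$$
The Jacobian matrix $\nabla\bar\phi(x)=t^{-1/2}\,\E[\phi(x+\sqrt t\,Z)Z^{\top}]$ is bounded, so $\xi$ is Lipschitz.

Put $z=TJ(t)-\nu$ and $b=\E\tr(P\nabla\xi)$. By (\ref{score}), $\E[g\cdot\bar\phi]=\E[g(X)\cdot\phi(Y)]=J(t)$. Together with (\ref{ibp}) this gives
$$\E[g\cdot\xi]=\E\tr\nabla\xi=z,\qquad \E\tr(Q\nabla\xi)=z-b .$$
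Apply Bessel's inequality for the orthonormal system $1,Z_1,\dots,Z_n$ to each coordinate of $T\phi(x+\sqrt t\,Z)$, and average over $x=X$:
\begin{align*}
T(\nu+z)=T^2J(t)&\geq\E|g+\xi|^2+t\,\E\|Q+\nabla\xi\|^2\\
&=T\nu+2Tz-2tb+\E|\xi|^2+t\,\E\|\nabla\xi\|^2 .
\end{align*}
Let $S=(\E|\xi|^2+\E\|\nabla\xi\|^2)^{1/2}$. By (\ref{key}), $b\leq\sigma S$. Since $\min\{1,t\}\geq t/T$, we conclude that
$$Tz\leq2t\sigma S-\frac tT\,S^2\leq tT\sigma^2,$$
which is (\ref{fisher}).

\bigskip
\noindent{\bf Step 3. Entropy}
\bigskip

Let $H$ denote differential entropy. Then $H(Y)=\E\,U(Y)$ and $H(X)=\log\int e^{-\Phi}+\nu/2$. De Bruijn's identity \cite{sta} states that $\frac d{dt}H(X+\sqrt t\,Z)=J(t)/2$ for $t>0$. Also, by Jensen's inequality, $H(Y)\leq\log\int e^{-\Phi}+\E\,\Phi(Y)$, and the right side tends to $H(X)$ as $t\to0$. Integrating (\ref{fisher}) therefore yields
\begin{equation}\label{entropy}
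H(Y)\leq\log\int e^{-\Phi}+\frac\nu2+\frac\nu2\log T+\frac{t\sigma^2}2 .
\end{equation}

The Pr\'ekopa--Leindler inequality \cite{pre} states that if $0<\eps<1$ and non-negative measurable functions satisfy $f((1-\eps)y+\eps w)\geq f_0(y)^{1-\eps}f_1(w)^\eps$ for all $y,w$, then $\int f\geq(\int f_0)^{1-\eps}(\int f_1)^\eps$. We differentiate it at $\eps=0$, a known device (\cite{bl}, \cite{ck}).

Convolution preserves log-concavity \cite{pre}, so $U$ is convex. Thus, for $x=(1-\eps)y+\eps w$,
$$(1-\eps)U(y)\geq(1-\eps)U(x)+\eps\,\phi(x)\cdot(x-w).$$
Writing $w=p(w)+g(w)$, we also see that $\theta\cdot w-\Phi(w)/T\leq h_K(\theta)+T|\theta|^2/2$ for every vector $\theta$. Combining the two inequalities gives
$$(1-\eps)U(y)+\eps\,\Phi(w)/T\geq U(x)-\eps G(x),$$
where
$$G(x)=U(x)-x\cdot\phi(x)+h_K(\phi(x))+T|\phi(x)|^2/2 .$$
Hence $\E\,e^{\eps G(Y)}\geq(\int e^{-\Phi/T})^\eps$. As $|G|$ grows at most quadratically and $Y$ has Gaussian tails, we may let $\eps\to0$ to get $\log\int e^{-\Phi/T}\leq\E\,G(Y)$.

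Now $\E[Y\cdot\phi(Y)]=n$. By (\ref{score}), the convexity of $h_K$ and (\ref{hg}),
$$\E\,h_K(\phi(Y))\leq\E\,h_K(g)=n-\nu .$$
Using (\ref{fisher}) and (\ref{entropy}), we arrive at
$$\log\int e^{-\Phi/T}\leq H(Y)-\nu+\frac{TJ(t)}2\leq\log\int e^{-\Phi}+\frac\nu2\log T+t\sigma^2 .$$
On the cell of a $k$-face, replacing $\Phi$ by $\Phi/T$ multiplies the integral by $T^{(n-k)/2}$. So $\int e^{-\Phi/T}=\E\,T^{(n-N)/2}\int e^{-\Phi}$, and Proposition \ref{var} follows.

\bigskip
\noindent{\bf Proof of Theorem \ref{ineq}}
\bigskip

For $s>0$ let $N_s$ be the variable $N$ of the polytope $\sqrt{2\pi}\,K/s$. Thus $\PP(N_s=k)=V_ks^{-k}/W(s)$, where $V_k=V_k(K)$ and $W(s)=\sum_kV_ks^{-k}$. Its mean and variance are
$$\kappa(s)=-sW'(s)/W(s),\qquad\Var N_s=-s\kappa'(s).$$
In particular, $\kappa$ is non-increasing. For $s\leq a$, Proposition \ref{var} with $T=ea^2/s^2$ gives
$$\frac{\kappa(s)-\kappa(a)}2\leq\int_s^{a\sqrt e}\big(\kappa(s)-\kappa(x)\big)\frac{dx}x=\log\E\,T^{(\kappa(s)-N_s)/2}\leq-\frac{ea^2}s\,\kappa'(s).$$
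Multiplying by $s$ and integrating, we find for $0<s_1<s_2\leq a$ that
\begin{equation}\label{kappa}
\kappa(s_1)-\kappa(s_2)\geq\frac{s_2^2-s_1^2}{4ea^2}\,\big(\kappa(s_2)-\kappa(a)\big).
\end{equation}

It remains to translate this into a statement about the non-increasing sequence $\rho_l=m_l/(l+1)$, for which $V_{l+1}=\rho_lV_l$. If $s>\rho_l$, then $\PP(N_s\geq l+q)\leq(\rho_l/s)^q$ for $q=1,2,\dots$. If $s<\rho_l$, then $\PP(N_s\leq l+1-q)\leq(s/\rho_l)^q$. Summing over $q$ gives
\begin{equation}\label{geom}
\kappa(s)\leq l+\frac{\rho_l}{s-\rho_l}\quad(s>\rho_l),\qquad\quad
\kappa(s)\geq l+1-\frac s{\rho_l-s}\quad(s<\rho_l).
\end{equation}

Let $i\leq j<k$. We may assume $m_j>0$, so that $\Delta=\rho_j-\rho_k>0$. Put
$$l=\Big\lceil\frac{i+j}2\Big\rceil,\qquad M=j-l+1,\qquad u=\frac{\rho_j+\rho_k}\Delta\geq1 .$$
We claim that
\begin{equation}\label{delta}
M\Delta^2\leq256\,e\,(k-j)\,\rho_l^2 .
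\end{equation}
This is clear if $\Delta<8\rho_j/M$. Otherwise take $s_1=\rho_k+\Delta/4$, $s_2=\rho_j-\Delta/4$ and $a=2\rho_l$. By (\ref{geom}),
$$\kappa(s_1)\leq k+4\rho_k/\Delta,\qquad\kappa(s_2)\geq j+2-4\rho_j/\Delta,\qquad\kappa(a)\leq l+1 .$$
Therefore
$$\kappa(s_1)-\kappa(s_2)\leq k-j-2+4u\leq4u(k-j),\qquad\kappa(s_2)-\kappa(a)\geq M/2 .$$
Since $s_2^2-s_1^2=u\Delta^2/2$, substitution in (\ref{kappa}) gives (\ref{delta}).

Finally, $m_j-m_k\leq(j+1)\Delta$, $\ (j+1)\rho_l\leq2m_l\leq2m_i$, and $M\geq(j-i)/2$. So (\ref{delta}) implies
$$(j-i)(m_j-m_k)^2\leq2048\,e\,(k-j)\,m_i^2 .$$
Add the trivial inequality $(k-j)(m_j-m_k)^2\leq(k-j)m_i^2$. As $2048e+1<75^2$, Theorem \ref{ineq} is proved.

\begin{remark}
Suppose that convex bodies $K_n$ have a finite {\it exponential profile} $f(x)=\lim_n n^{-1}\log V_{\lfloor xn\rfloor}(K_n)$ for $0<x<1$. Such profiles are studied in \cite{kmp}, where it is noted that they are concave. Theorem \ref{ineq} shows that they are always continuously differentiable. Indeed, by log-concavity, $m_{\lfloor xn\rfloor}(K_n)/n\to xe^{f'(x)}$ wherever $f'(x)$ exists. The inequality passes to the limit and rules out a jump of $f'$.
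\end{remark}

\section{Proof of Theorem 1 and a Conjecture}
Part (ii) is Proposition \ref{constr}. For part (i), let $(b_j^2)$ be the greatest convex minorant of $(m_j^2)$:
$$b_j^2=\inf\Big\{\theta m_i^2+(1-\theta)m_k^2:\ i\leq j<k,\ \theta=\frac{k-j}{k-i}\Big\}.$$
A bounded convex sequence is non-increasing, so $(b_j)$ is admissible, and $b_j\leq m_j$. Each quantity in the infimum is at least $\max\{\theta m_i^2,m_k^2\}$. Theorem \ref{ineq} says that $m_j\leq m_k+75\sqrt\theta\,m_i$, and hence $m_j\leq76\,b_j$. This proves Theorem \ref{main}.

\bigskip
For Corollary \ref{cor}, let $w_k=(k+1)a_{k+1}/a_k$, which is non-increasing, and let $(b_k^2)$ be the greatest convex minorant of $(w_k^2)$. Call $k$ a contact index if $b_k=w_k$. By maximality, $0$ is a contact index, and the second difference of $(b_k^2)$ vanishes at every index that is not one. There is no last contact index, since beyond it $(b_k^2)$ would be affine and bounded, hence constant, hence equal to $(w_k^2)$.

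Let $u$ and $u+L$ be consecutive contact indices. For $0\leq l<L$ we have $b_{u+l}^2\geq(1-l/L)w_u^2\geq(1-l/L)w_{u+l}^2$. For $1\leq q\leq L$ we have $\prod_{l<q}(1-l/L)\geq q!/q^q\geq e^{-q}$. It follows that
$$e^{-k/2}\,k!\,a_k\leq b_0b_1\cdots b_{k-1}\leq k!\,a_k .$$
Since $k!\,V_k=m_0m_1\cdots m_{k-1}$ and $4\sqrt e<7$, the first assertion follows from Theorem \ref{main}(ii).

For the second, take $w_k=2^{-p}$ when $2^p\leq k+1<2^{p+1}$, and put $a_k=w_0\cdots w_{k-1}/k!\,$. Suppose that $(V_k(K)/a_k)^{1/k}\to1$, that is, $\sum_{l<k}\log(m_l/w_l)=o(k)$. Let $n\to\infty$ through the powers of $2$. Because $(m_l)$ is monotone, $n\,m_{\lfloor xn\rfloor}$ tends to $2$ for $1/2<x<1$ and to $1$ for $1<x<2$. Theorem \ref{ineq}, with $i,j,k$ the integer parts of $3n/4$, $(1-\eps)n$ and $(1+\eps)n$, then gives $1\leq150\sqrt{8\eps}$. This is false for small $\eps$, and the corollary is proved.

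\begin{remark}\label{notconvex}
The sequence $(m_k^2)$ need not be convex. Let $D$ be the triangle $x_1,x_2\geq0$, $x_1+x_2\leq1$, let $\psi(x)=\min\{x_1,1-\eps\}$, and let
$$K=\{(Rx,y):\ x\in D,\ |y|\leq\psi(x)\}\subset\R^2\times\R^d .$$
Rescale the first two variables in (\ref{mu}), with $A$ the whole space, and let $R\to\infty$. Monotone convergence gives $R^{-2}V_{l+2}(K)\to V_l(B^d)\int_D\psi^l$. Moreover,
$$(l+1)(l+2)\int_D\psi^l=1-\binom{l+2}3\eps^3+O(\eps^4).$$
Letting $d\to\infty$ next, we find that $m_k(K)/\sqrt{2\pi d}$ tends to $1-\binom k2\eps^3+O(\eps^4)$ for each fixed $k\geq2$. Thus $2m_3^2>m_2^2+m_4^2$ for suitable $\eps$, $d$ and $R$.
\end{remark}

The exact form of Blaschke's problem remains open, and so does the best constant in Theorem \ref{ineq}. High-dimensional balls show that this constant is at least $1$. The value $1$ suffices when $\dim K\leq k$, by (\ref{af}), and also whenever $(m_k)$ is itself admissible. We expect that it always does.

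\bigskip
\noindent{\bf Conjecture} {\it For every convex body and all integers $0\leq i\leq j<k$,}
$$m_j-m_k\leq\sqrt{\frac{k-j}{k-i}}\;m_i .$$

\end{document}
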